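\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16.1cm,24cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\col}{color}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tl}{\mathbf{t}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Domino tilings of high-dimensional boxes:\\ local moves of bounded size do not suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider domino tilings of boxes in $\mathbb{R}^d$ and local moves that rearrange at most $\ell$ dominoes at a time.
The flip and the trit are moves with two and three dominoes, respectively.
A tiling is called \emph{$\ell$-frozen} if it admits no move with at most $\ell$ dominoes.
We prove that, for $\ell \geq 3$, a box with at least $2^{7\ell-1}$ sides of even length has a number of $\ell$-frozen tilings that is exponential in its volume.
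In particular, no family of moves of bounded size connects the tilings of boxes in all dimensions.
Flips and trits already fail in dimension eight.
We also disprove, for every $d \geq 5$, a conjecture of Hartarsky, Lichev and Toninelli on short alternating cycles in the hypercube.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 05B45; Secondary 05C70, 05C38, 52C22.}}

\section{Introduction}

A basic question about domino tilings is whether any tiling of a region can be turned into any other by a sequence of small changes.
Here a \emph{region} $\R \subset \mathbb{R}^d$ consists of finitely many unit cubes of the integer grid, and $|\R|$ is their number.
A \emph{domino} is a pair of unit cubes that share a facet, and a \emph{tiling} is a partition of the unit cubes of $\R$ into dominoes.
The smallest possible change is the \emph{flip}, which replaces two parallel dominoes forming a $2 \times 2$ block by the other two.
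Thurston~\cite{Thu90} showed that flips connect the tilings of every simply connected planar region.

In dimension three flips are not enough, even for a \emph{box}, that is, a product of intervals $[0,L_i]$.
Milet and Saldanha~\cite{MS14} studied an integer flip invariant, the twist, and a second move that changes it.
This move, the \emph{trit}, retiles a $2\times 2\times 2$ block from which two opposite unit cubes have been removed.
They asked whether flips and trits connect the tilings of a three-dimensional box.
Freire, Klivans, Milet and Saldanha~\cite{FKMS22} proved that they do after refinement.
Hartarsky, Lichev and Toninelli~\cite{HLT24} proved that every tiling of such a box admits a flip or a trit, provided that all sides have length at least two.
Obstructions to local connectivity are known for specially shaped regions and for tori; see~\cite{CSW23, KS25}.

We are interested in what happens as the dimension grows.
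One might expect each new dimension to require a new move, but the known invariants suggest otherwise (see Section~10 of the survey~\cite{KS25}).
For $d \geq 4$, Klivans and Saldanha~\cite{KS22} defined a twist with values in $\mathbb{Z}/(2)$, which is preserved by flips and changed by trits.
They also considered cylinders $\mathcal{D} \times [0,N]$ whose base $\mathcal{D} \neq [0,2]^3$ is a box of even volume with sides of length at least two.
In such a cylinder, tilings with equal twist are joined by flips after enough floors of vertical dominoes are added.
Thus, when extra space is available, nothing beyond the flip and the trit appears in any dimension.

Much less is known inside a fixed box.
An \emph{$\ell$-move} removes at most $\ell$ dominoes and tiles the vacated space in a different way.
A tiling is \emph{$\ell$-frozen} if it admits no $\ell$-move.
For $d \geq 2$ and $L$ even, let $\ell(d,L)$ be the least $\ell$ such that $\ell$-moves connect the tilings of $[0,L]^d$.
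It is proved in~\cite{HLT24} that no tiling of $[0,L]^d$ is $(2d-1)$-frozen and that $\ell(d,2) \leq 2d-2$; the problem of finding the least admissible $\ell$ is left open there.
In the other direction, $[0,2]^d$ has tilings without flips for $d \geq 4$ (see~\cite{FHK93} and Section~2 of~\cite{KS22}).
To our knowledge, no box in any dimension was known to require more than flips and trits.

In this paper, we show that the size of the moves cannot be bounded independently of the dimension.
Moreover, the failure occurs in every cube of sufficiently high dimension, however long its side.

\begin{theorem}\label{thm:frozen}
Let $\ell \geq 3$ and $n=2^{7\ell-1}$.
If a box $\R$ has at least $n$ sides of even length, then $\R$ has at least $2^{|\R|/2^n}$ tilings that are $\ell$-frozen.
\end{theorem}

For flips and trits, an algebraic construction gives a much smaller dimension.

\begin{theorem}\label{thm:eight}
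If a box has at least eight sides of even length, then it has a tiling that admits neither a flip nor a trit.
\end{theorem}

\begin{corollary}\label{cor:log}
For every $d \geq 2$ and every even $L$, we have $\ell(d,L) > \frac17 \log_2 d$.
If $d \geq 8$, then flips and trits do not connect the tilings of $[0,L]^d$.
\end{corollary}

Our third result concerns the method used in~\cite{HLT24} to find moves.
By a counting argument, every tiling of a $d$-dimensional box with sides of length at least two has at least $2^{d-2}+1$ dominoes in some translate of $[0,2]^d$.
Diwan~\cite{Diw19} proved that a subregion of $[0,2]^d$ with exactly one tiling has at most $2^{d-1}$ unit cubes.
Hence these dominoes admit an \emph{alternating cycle}: a cycle of adjacent unit cubes in which every second pair is one of the given dominoes.
Hartarsky, Lichev and Toninelli conjectured that any $2^{d-2}+1$ disjoint dominoes in $[0,2]^d$ admit an alternating cycle of length at most $2d$, and they observed that this holds for $d=3$ and $d=4$ (see Section~1.3 of~\cite{HLT24}).
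The conjecture fails in all higher dimensions.

\begin{theorem}\label{thm:dense}
For every $d \geq 5$, there is a set of $2^{d-2}+1$ disjoint dominoes in $[0,2]^d$ that has exactly one alternating cycle, and this cycle has length greater than $\max\{2d,3^{d/3}\}$.
\end{theorem}

Our strategy loosely resembles that of de Marreiros~\cite{Mar24}, who builds on Saldanha~\cite{Sal22}.
In~\cite{Mar24}, tilings of a three-dimensional cylinder are analyzed along a hamiltonian cycle of the base.
Dominoes that respect the cycle contribute nothing to the domino group.
The remaining ones give generators, which are split repeatedly into generators of smaller flux.
We use cycles to forbid moves rather than to produce them.
Starting from the hamiltonian cycle of the $2\times 2$ square, we cover a hypercube by long cycles and tile it with dominoes that respect them.
A short alternating cycle must then use a chord, and we split it repeatedly into smaller closed walks until we reach a contradiction.
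The splitting, and the quantity that it decreases, are different from those of~\cite{Mar24}.
For Theorem~\ref{thm:dense}, a hamiltonian cycle of a box becomes the only alternating cycle.

Several questions are not settled here.
We do not determine the order of $\ell(d,2)$, which now lies between $\log d$ and $d$, nor whether $\ell(d,L)$ is bounded in $L$ for fixed $d$.
Theorems~\ref{thm:frozen} and~\ref{thm:eight} do not cover boxes with fewer than eight even sides.
For the hypercube, however, the number eight cannot be lowered below seven, as we show at the end of Section~\ref{sec:frozen}.

Section~\ref{sec:definitions} introduces cycle systems, clocks and marked walks.
Section~\ref{sec:doubling} describes the doubling of a cycle system and proves four lemmas about it.
Theorems~\ref{thm:frozen} and~\ref{thm:eight} are proved in Section~\ref{sec:frozen}, and Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.
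None of the proofs depends on the results quoted above.

\section{Definitions}\label{sec:definitions}

In this section, we fix the language used in the proofs.
We regard a region as a graph whose vertices are its unit cubes and whose edges are its dominoes.
The unit cube $z+[0,1]^d$ is denoted by $z \in \mathbb{Z}^d$, and $\col(z) \in \F_2$ is the parity of $z_1+\dots+z_d$.
The graph of $[0,2]^n$ is the hypercube $Q^n$, with vertex set $\F_2^n$.

A \emph{closed walk} of length $k \geq 0$ is a sequence of vertices $(x_0,\ldots,x_k)$ such that $x_k=x_0$ and consecutive vertices are adjacent.
Its \emph{steps} are the $k$ transitions $x_{i-1} \to x_i$.
It is a \emph{cycle} if $k \geq 4$ and $x_1,\ldots,x_k$ are distinct.
The symmetric difference of two tilings of a region is a disjoint union of cycles that alternate between them.
Therefore, a tiling is $\ell$-frozen if and only if it has no alternating cycle of length at most $2\ell$.
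An alternating cycle can always be oriented so that all of its dominoes from the tiling are traversed from color $0$ to color $1$.

A \emph{cycle system} on $Q^n$ is a permutation $\gamma$ of the vertices such that $x$ is adjacent to $\gamma(x)$ for every $x$.
An oriented hamiltonian cycle is an example, and so is the transposition of the two vertices of $Q^1$.
As in~\cite{Mar24, Sal22}, a domino \emph{respects} $\gamma$ if it has the form $\{x,\gamma(x)\}$.
Every other domino is a \emph{chord} of $\gamma$.

A \emph{clock} for $\gamma$ is a function $c \colon Q^n \to \F_2$ such that $c(\gamma(x))=c(x)+1$ for every $x$.
The color is a clock, and it remains a clock if we add to it a function that is constant on each orbit of $\gamma$.
A domino $\{x,y\}$, or a step along it, \emph{stops} the clock $c$ if $c(x)=c(y)$.
Only chords can stop a clock.

A \emph{marked walk} for $\gamma$ is a closed walk $w$ in which some steps are marked, and every marked step has the form $x \to \gamma(x)$.
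There is no restriction on the unmarked steps.
We write $u(w)$ for the number of marked steps and $v(w)$ for the number of unmarked steps.
We say that $\gamma$ has \emph{range} $k$ if
\[
u(w) \leq v(w) \quad \text{for every marked walk $w$ with } u(w) \leq k.
\]
A cycle system of range $k+1$ also has range $k$.

Finally, we explain how to pass from a hypercube to a box.
Let $\R=[0,L_1]\times\dots\times[0,L_d]$, where $L_1,\ldots,L_n$ are even.
A \emph{cell} is a maximal set of unit cubes $z$ of $\R$ on which the vector
\[
\bigl(\lfloor z_1/2 \rfloor,\ldots,\lfloor z_n/2 \rfloor,z_{n+1},\ldots,z_d\bigr)
\]
is constant.
The \emph{parity} of the cell is the parity of the sum of the entries of this vector.
There are $|\R|/2^n$ cells.
The \emph{folding} $\phi \colon \R \to Q^n$ is given by
\[
\phi(z)=\bigl(\lceil z_1/2 \rceil,\ldots,\lceil z_n/2 \rceil\bigr) \bmod 2.
\]
In each coordinate, it sends $0,1,2,3,4,5,\ldots$ to $0,1,1,0,0,1,\ldots$.
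Hence $\phi$ maps each cell isomorphically onto $Q^n$.
If two adjacent unit cubes lie in different cells, then they have the same image under $\phi$, and their cells have different parities.

\section{Doubling of cycle systems}\label{sec:doubling}

In this section, we construct a cycle system with large range, together with a few clocks that detect all of its chords.

Let $\gamma$ be a cycle system on $Q^n$ and let $c$ be a clock for $\gamma$.
The \emph{double} $\gamma^c$ is the map of $Q^{2n}=Q^n \times Q^n$ defined by
\[
\gamma^c(x,y)=
\begin{cases}
(\gamma(x),y), & \text{if } c(x)+c(y)=0,\\
(x,\gamma(y)), & \text{if } c(x)+c(y)=1.
\end{cases}
\]
It maps each of the two level sets of $c(x)+c(y)$ bijectively onto the other, so it is a cycle system.
Its orbits advance in the two factors alternately.
Every clock $b$ for $\gamma$ gives a clock $b(x)+b(y)$ for $\gamma^c$, which we still denote by $b$.

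For instance, take the color as the clock.
The double of the transposition of $Q^1$ is the hamiltonian cycle $(00,10,11,01)$ of $Q^2$.
The double of this cycle has the two orbits
\begin{gather*}
(0000,\,1000,\,1010,\,1110,\,1111,\,0111,\,0101,\,0001),\\
(0011,\,1011,\,1001,\,1101,\,1100,\,0100,\,0110,\,0010).
\end{gather*}
Interleaving cycles in this way is a standard device for Gray codes with long runs~\cite{GG03}, and its iteration is a binary tree of toggles like the balancers of~\cite{AHS94}.
What we need is its effect on closed walks that leave the orbits.

Each step in $Q^n \times Q^n$ takes place in exactly one factor.
Given a marked walk $w$ for $\gamma^c$, keep only the steps in the first factor, or only those in the second, with their marks.
This yields two marked walks $w'$ and $w''$ for $\gamma$, called the \emph{projections} of $w$.
They satisfy
\begin{equation}\label{eq:additive}
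u(w)=u(w')+u(w''), \qquad v(w)=v(w')+v(w'').
\end{equation}
The next lemma tells us when the marked steps must be shared between the projections.

\begin{lemma}\label{lem:split}
Let $w$ be a marked walk for $\gamma^c$.
If all marked steps of $w$ take place in the same factor, then $w$ has at least $u(w)$ unmarked steps that do not stop $c$.
\end{lemma}

\begin{proof}
A marked step in the first factor changes $c$ from $0$ to $1$, and a marked step in the second factor changes $c$ from $1$ to $0$.
Thus, all marked steps of $w$ change $c$ in the same direction.
Since $w$ is closed, at least $u(w)$ steps change $c$ in the opposite direction.
These steps are unmarked and do not stop $c$.
\end{proof}

\begin{lemma}\label{lem:range}
If $\gamma$ has range $k$ and $c$ is a clock for $\gamma$, then $\gamma^c$ has range $k+1$.
\end{lemma}

\begin{proof}
Let $w$ be a marked walk for $\gamma^c$ with $u(w) \leq k+1$.
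If all marked steps take place in one factor, then $u(w) \leq v(w)$ by Lemma~\ref{lem:split}.
Otherwise, each projection has at most $k$ marked steps.
Then $u(w') \leq v(w')$ and $u(w'') \leq v(w'')$, and we conclude by~\eqref{eq:additive}.
\end{proof}

Repeated doubling partitions a hypercube into cycles that are isometrically embedded.
Partitions with this property go back to Ramras~\cite{Ram92}; the additional point here is the range.

\begin{lemma}\label{lem:base}
Let $\ell \geq 3$ and $m=2^{\ell-1}$.
There is a cycle system $\gamma$ on $Q^m$ such that:
\begin{enumerate}
\item $\gamma$ has range $\ell$;
\item every orbit of $\gamma$ has $2m$ vertices;
\item the two ends of every chord lie in different orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The transposition of $Q^1$ has range $1$, because closed walks have even length.
Double it $\ell-1$ times, always with the color as the clock, and call the result $\gamma$.
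The first item follows from Lemma~\ref{lem:range}.

At each stage of the construction, on $Q^k$ say, any $k$ consecutive steps of an orbit change all $k$ coordinates.
Indeed, this holds for $k=1$, and $2k$ consecutive steps of a double consist of $k$ consecutive steps in each factor.
Thus, for $0 \leq j \leq m$, the vertices $x$ and $\gamma^j(x)$ differ in exactly $j$ coordinates.
In particular, $\gamma^m$ is the antipodal map and $\gamma^{2m}$ is the identity.
It follows that, for $0 \leq j \leq 2m$, the distance between $x$ and $\gamma^j(x)$ is $\min\{j,2m-j\}$.
This proves the other two items.
\end{proof}

The last lemma of this section uses the greedy argument behind the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:clocks}
Let $\gamma$ be as in Lemma~\ref{lem:base}.
There are clocks $c_1,\ldots,c_{6\ell}$ for $\gamma$ such that every chord stops $c_r$ for at least $\ell$ values of $r$.
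\end{lemma}

\begin{proof}
Call two orbits neighbors if a chord joins them.
An orbit has at most $2m^2<4^\ell$ neighbors.
The number of words of $\F_2^{6\ell}$ within Hamming distance $\ell$ of a given word is
\[
\sum_{i=0}^{\ell} \binom{6\ell}{i} \leq 5^{\ell} \sum_{i=0}^{6\ell} \binom{6\ell}{i} 5^{-i} = \bigl(5\,(6/5)^6\bigr)^{\ell} < 15^{\ell}.
\]
Since $4^\ell\, 15^\ell < 2^{6\ell}$, we can assign words of $\F_2^{6\ell}$ to the orbits, one orbit at a time, so that the words of any two neighbors differ in at least $\ell$ positions.

Let $\lambda_r(x)$ be the $r$-th letter of the word assigned to the orbit of $x$.
Then $c_r=\col+\lambda_r$ is a clock.
The ends of a chord $\{x,y\}$ have different colors, so the chord stops $c_r$ exactly when $\lambda_r(x) \neq \lambda_r(y)$.
By the third item of Lemma~\ref{lem:base}, the orbits of $x$ and $y$ are distinct neighbors.
Hence this happens for at least $\ell$ values of $r$.
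\end{proof}

\section{Frozen tilings}\label{sec:frozen}

We now turn to Theorems~\ref{thm:frozen} and~\ref{thm:eight}.
For the first of them, we double the cycle system of Lemma~\ref{lem:base} once for each clock of Lemma~\ref{lem:clocks}.
We show that a short alternating cycle contains no chord, and then that it cannot exist without one.

Fix $\ell \geq 3$, and let $m$, $\gamma$ and $c_1,\ldots,c_{6\ell}$ be as in those lemmas.
Define cycle systems $\Gamma_r$ on $(Q^m)^{2^r}$ by
\[
\Gamma_0=\gamma, \qquad \Gamma_r=(\Gamma_{r-1})^{c_r} \quad (1 \leq r \leq 6\ell).
\]
Here, by our convention, each clock is extended by $c_j(x_1,\ldots,x_{2^r})=\sum_i c_j(x_i)$.
Every $\Gamma_r$ has range $\ell$, by Lemma~\ref{lem:range}.
The last system $\Gamma=\Gamma_{6\ell}$ is defined on $Q^n$, where $n=2^{6\ell}m=2^{7\ell-1}$.

A step in $(Q^m)^{2^r}$ changes a single entry $x_i$, which moves along a domino of $Q^m$.
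We call this domino the \emph{underlying domino} of the step; it is not affected by taking projections.
A step stops $c_j$ if and only if its underlying domino does.
A \emph{chord step} is a step whose underlying domino is a chord of $\gamma$.
Since $\Gamma_r$ always applies $\gamma$ to a single entry, a chord step is never marked.

A marked walk $w$ for $\Gamma_r$ is \emph{tight} if $u(w)=v(w) \leq \ell$.
For $r \geq 1$, both projections of a tight walk are tight.
Indeed, each of them satisfies $u \leq v$ because $\Gamma_{r-1}$ has range $\ell$, and~\eqref{eq:additive} forces equality in both.

\begin{lemma}\label{lem:nochord}
A tight walk for $\Gamma$ has no chord step.
\end{lemma}

\begin{proof}
Suppose that a tight walk $w_{6\ell}$ has a chord step.
Fix such a step and let $\delta$ be its underlying domino.
For $r=6\ell,\ldots,1$, let $w_{r-1}$ be the projection of $w_r$ that contains this step.
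Each $w_r$ is a tight walk for $\Gamma_r$, and $u(w_{r-1}) \leq u(w_r)$.

Consider an index $r$ such that $\delta$ stops $c_r$.
The chosen step is an unmarked step of $w_r$ that stops $c_r$.
Hence at most $v(w_r)-1=u(w_r)-1$ unmarked steps of $w_r$ do not stop $c_r$.
By Lemma~\ref{lem:split}, both projections of $w_r$ contain marked steps, so that $u(w_{r-1}) \leq u(w_r)-1$.

By Lemma~\ref{lem:clocks}, there are at least $\ell$ such indices.
Therefore, $u(w_0) \leq u(w_{6\ell})-\ell \leq 0$.
But $w_0$ is tight and contains the chosen step, so $u(w_0)=v(w_0) \geq 1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nocycle}
There is no cycle in $Q^n$ of length at most $2\ell$ in which every second step has the form $x \to \Gamma(x)$.
\end{lemma}

\begin{proof}
Suppose that $w$ is such a cycle, and mark every second step accordingly.
Then $w$ is tight, so it has no chord step by Lemma~\ref{lem:nochord}.
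Consequently, every step of $w$ changes every clock $c_j$.
As marked and unmarked steps alternate, $c_{6\ell}$ has the same value at the start of all marked steps.
These steps therefore take place in the same factor of the last doubling.
The projection to the other factor is tight and has no marked step, so it has no step at all.

Thus, the whole of $w$ takes place in one factor.
Its projection to that factor is a cycle of the same length, it is a tight walk for $\Gamma_{6\ell-1}$ without chord steps, and its marked and unmarked steps alternate.
Repeating the argument with $c_{6\ell-1},\ldots,c_1$, we obtain a cycle in $Q^m$ of length at most $2\ell$ whose dominoes all respect $\gamma$.
Such a cycle runs through an entire orbit of $\gamma$.
By Lemma~\ref{lem:base}, its length is $2m=2^\ell>2\ell$, a contradiction.
\end{proof}

Lemma~\ref{lem:nocycle} gives frozen tilings of the hypercube.
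The range of the cycle systems also prevents moves between different cells of a box.

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Order the coordinates so that the first $n$ sides of $\R$ are even, and consider the cells and the folding $\phi$ of Section~\ref{sec:definitions}.
Write $Q^n=Q^{n/2} \times Q^{n/2}$ as in the last doubling.
Let $\sigma$ exchange the two factors and set $\bar\Gamma=\sigma \circ \Gamma \circ \sigma$.
Since $\sigma$ is an automorphism of $Q^n$, Lemma~\ref{lem:nocycle} also holds for $\bar\Gamma$.
At every vertex, one of $\Gamma$ and $\bar\Gamma$ applies $\Gamma_{6\ell-1}$ to the first factor and the other applies it to the second.
In particular, $\Gamma(x) \neq \bar\Gamma(x)$ for every $x$.

For each cell $C$, choose $\Gamma_C \in \{\Gamma,\bar\Gamma\}$.
Pair each unit cube $z \in C$ of color $0$ with the unit cube of $C$ whose image under $\phi$ is $\Gamma_C(\phi(z))$.
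A cycle system maps each color class bijectively onto the other, so this defines a tiling $\tl$ of $\R$.
Different choices give different tilings, and there are $2^{|\R|/2^n}$ choices.
It remains to show that $\tl$ is $\ell$-frozen.

Suppose that $\tl$ has an alternating cycle of length $2k \leq 2\ell$.
Orient it so that its $k$ dominoes from $\tl$ are traversed from color $0$ to color $1$, and mark these steps.
Apply $\phi$ and delete the steps that join different cells, whose two ends have the same image.
The deleted steps are unmarked, and the result is a closed walk in $Q^n$.
Each of its $k$ marked steps applies $\Gamma_{6\ell-1}$ to one factor.
Hence its projections to the two factors are marked walks for $\Gamma_{6\ell-1}$, each with at most $\ell$ marked steps.
Since $\Gamma_{6\ell-1}$ has range $\ell$, they have at least $k$ unmarked steps in total.

It follows that no step was deleted, so the alternating cycle lies in a single cell $C$.
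Its image under $\phi$ then contradicts Lemma~\ref{lem:nocycle} for $\Gamma_C$.
\end{proof}

To exclude only flips and trits, the tree of clocks can be replaced by a single function: the syndrome of the extended Hamming code of length eight.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Index the coordinates of $Q^8$ by the elements of the field $\F_8$, and let $e_a$, for $a \in \F_8$, be the corresponding unit vectors.
Set $s(x)=\sum_{a} x_a a \in \F_8$, and fix $\alpha \in \F_8 \smallsetminus \{0,1\}$.
For $\beta \in \{0,1\}$, let $\tl_\beta$ consist of the dominoes
\[
\{x,\;x+e_{f(x)}\}, \quad \text{where } \col(x)=0 \text{ and } f(x)=\alpha s(x)+\beta.
\]
The partner $y$ of $x$ satisfies $s(y)=(1+\alpha)s(x)+\beta$.
Thus $y$ determines $s(x)$, hence $f(x)$, hence $x$.
It follows that $\tl_\beta$ is a tiling of $Q^8$.
The tilings $\tl_0$ and $\tl_1$ have no domino in common.

A flip in $\tl_\beta$ requires vertices $x$ and $x'=x+e_a+e_b$ of color $0$, with $a \neq b$ and $f(x)=f(x')$.
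This is impossible, since $f(x)+f(x')=\alpha(a+b) \neq 0$.

Suppose that $\tl_\beta$ admits a trit in a face with directions $a,b,c$.
Let $y$ be the vertex of color $1$ of this face that is not involved in the trit.
After possibly exchanging $b$ and $c$, we have
\[
f(y+e_a)=b, \qquad f(y+e_b)=c, \qquad f(y+e_c)=a.
\]
So $a$, $b$ and $c$ are distinct fixed points of the third iterate of $t \mapsto \alpha t+\alpha s(y)+\beta$.
This iterate is an affine map of slope $\alpha^3$, and $\alpha^3 \neq 1$ because $\alpha$ has order $7$.
It therefore has only one fixed point, a contradiction.

Now let $\R$ be a box whose first eight sides are even, and use the cells and the folding with $n=8$.
Tile each cell of parity $\beta$ by the preimage of $\tl_\beta$ under $\phi$.
The three dominoes of a trit point in the three directions of their $2\times2\times2$ block.
None of them crosses a hyperplane that separates cells, so the block lies in one cell, which we have excluded.
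A flip inside a cell is also excluded.
Finally, if the two dominoes of a flip lie in different cells, then these cells have different parities and the dominoes have the same image under $\phi$.
This image would belong to both $\tl_0$ and $\tl_1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The cube $[0,L]^d$ has more than one tiling, so a tiling without moves disconnects its space of tilings.
The second claim thus follows from Theorem~\ref{thm:eight}.
For the first, let $1 \leq \ell \leq \frac17\log_2 d$, so that $d \geq 2^{7\ell}$.
An $\ell$-frozen tiling is given by Theorem~\ref{thm:frozen} if $\ell \geq 3$, and by Theorem~\ref{thm:eight} if $\ell \leq 2$.
\end{proof}

We close this section by checking that a tiling of $Q^d$ with $d \geq 4$ and with no flip or trit must have $d \geq 7$.
Three disjoint dominoes in $Q^3$ leave two vertices uncovered, which are either opposite or adjacent.
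The dominoes admit a trit in the first case and a flip in the second, as noted in~\cite{HLT24}.
Hence each three-dimensional face contains at most two dominoes.
A four-dimensional face has eight facets and each of its edges lies in three of them, so it contains at most $\lfloor 16/3 \rfloor=5$ dominoes.
The average number of dominoes in a four-dimensional face is $32/d$, and therefore $d \geq 7$.

\section{Dense sets of dominoes}\label{sec:dense}

In this section, we construct the set of dominoes in Theorem~\ref{thm:dense}.
We first find $2^{d-2}$ disjoint dominoes with no alternating cycle.
We then replace some of them by dominoes that follow a hamiltonian cycle, gaining one domino in the process.

Let $d \geq 5$, and write $d=2+3(r-2)+k$ with $r \geq 2$ and $k \in \{3,4,5\}$.
Partition the set of coordinates into parts $V_1,\ldots,V_r$ of sizes $2,3,\ldots,3,k$.
We regard the vertices of $Q^d$ as sets of coordinates.
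A set is \emph{full} if it meets every part, and a \emph{transversal} is a full set of size $r$.
There are $P=2k\,3^{r-2}$ transversals.
Fix one of them, $W=\{a_1,\ldots,a_r\}$ with $a_i \in V_i$.

For a vertex $T$, let
\[
A(T)=T \smallsetminus W, \qquad J(T)=\{\, j \geq 2 \colon T \cap V_j \neq \emptyset \,\}.
\]
If $A(T) \neq \emptyset$ and $J(T)=\{2,\ldots,r\}$, let $i(T)$ be the least $i$ such that $A(T)$ meets $V_i$.
Otherwise, let $i(T)=1$.
Adding the element $a_{i(T)}$ to $T$, or removing it from $T$, changes neither $A(T)$ nor $J(T)$.
Hence it does not change $i(T)$, and the dominoes $\{T,\,T \mathbin{\triangle} \{a_{i(T)}\}\}$ form a tiling $\tl$ of $Q^d$.
This is a matching of the kind that Forman~\cite{For00} obtains from a decision tree.
Let $\mathbf{s} \subset \tl$ consist of the dominoes whose smaller set has size congruent to $r$ modulo $2$.

Consider any collection of disjoint dominoes whose smaller sets have sizes of the same parity.
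An alternating cycle of this collection can be oriented so that each of its dominoes from the collection adds an element.
Since the cycle is closed, each of its other steps must then remove an element.
We always use this orientation below.

\begin{lemma}\label{lem:acyclic}
The set $\mathbf{s}$ has the following properties:
\begin{enumerate}
\item it consists of $2^{d-2}$ dominoes and has no alternating cycle;
\item in each of its dominoes, either both sets are full or neither is;
\item it covers all transversals except $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_j$ be the number of dominoes of $\tl$ between sets of sizes $j$ and $j+1$.
We have $n_0=1$ and $n_{j-1}+n_j=\binom{d}{j}$, so $n_j=\binom{d-1}{j}$.
Summing over $j \equiv r \pmod 2$ gives $|\mathbf{s}|=2^{d-2}$.

Along an alternating cycle, the sets $A(T)$ and $J(T)$ are preserved by the dominoes of $\mathbf{s}$ and can only shrink at the other steps.
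They are therefore constant, and so is $i=i(T)$.
Every domino of $\mathbf{s}$ on the cycle then adds the same element $a_i$.
The step between two such dominoes must remove $a_i$, so it retraces the previous domino.
This is impossible in a cycle, and the first item follows.

Suppose that a domino of $\tl$ joins a full set $T$ to a set that is not full.
As $J(T)$ is preserved, we must have $i(T)=1$ and $T \cap V_1=\{a_1\}$.
By the definition of $i(T)$, this forces $A(T)=\emptyset$, that is, $T=W$.
The domino is thus $\{W \smallsetminus \{a_1\},W\}$, which does not belong to $\mathbf{s}$.
This proves the second item, and shows that $\mathbf{s}$ does not cover $W$.

If $T \neq W$ is a transversal, then its only element in $V_{i(T)}$ is different from $a_{i(T)}$.
So $T$ is the smaller set of its domino, which therefore belongs to $\mathbf{s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
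After ordering each part, the transversals become the unit cubes of the box $[0,2] \times [0,3]^{r-2} \times [0,k]$.
This box has a hamiltonian cycle: follow a serpentine path through one of its two layers, and return along the same path in the other layer.
We obtain a cyclic ordering $T_1,\ldots,T_P$ of the transversals in which consecutive ones differ in exactly one part; indices are taken modulo $P$.
The set $U_j=T_j \cup T_{j+1}$ is full and has size $r+1$, and the only transversals it contains are $T_j$ and $T_{j+1}$.
In particular, $U_1,\ldots,U_P$ are distinct.

Remove from $\mathbf{s}$ the $P-1$ dominoes that cover transversals.
A domino of $\mathbf{s}$ that covers a full set of size $r+1$ also covers a transversal, by the second item of Lemma~\ref{lem:acyclic}.
Hence all full sets of sizes $r$ and $r+1$ are now uncovered.
Add the $P$ dominoes $\{T_j,U_j\}$.
The result is a set $\mathbf{s}'$ of $2^{d-2}+1$ disjoint dominoes, with the alternating cycle
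\begin{equation}\label{eq:cycle}
(T_1,U_1,T_2,U_2,\ldots,T_P,U_P,T_1).
\end{equation}

Consider any alternating cycle of $\mathbf{s}'$.
By Lemma~\ref{lem:acyclic}, it contains a domino $\{T_j,U_j\}$, so all of its sets have size $r$ or $r+1$.
Neither a domino of $\mathbf{s}'$ nor the removal of an element leads from a set that is not full to a full set.
As the cycle is closed and contains a full set, all of its sets are full.
From $U_j$ it must therefore continue to $T_{j+1}$, and then to $U_{j+1}$.
Thus, it coincides with~\eqref{eq:cycle}.

The length of this cycle is $2P=4k\,3^{r-2}$.
Since $k\,3^{r-2} \geq k+3(r-2)=d-2$, we have $2P \geq 4(d-2)>2d$.
Since $4k>3^{(k+2)/3}$ for $k \in \{3,4,5\}$, we also have $2P>3^{d/3}$.
\end{proof}

\end{document}
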